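\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Iso}{{\rm Iso}}
\newcommand{\R}{\mathbb{R}}
\parskip=\medskipamount

\begin{document}
\title{Tightness, limit measures and cocycles into isometry groups of hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every non-elementary cocycle of a lattice in a product of simple groups over local fields into the isometry group of a separable hyperbolic space comes from a factor of rank one. The space need not be proper, and the action need only be ergodic. We also obtain a reduction to one factor for lattices in products of arbitrary locally compact second countable groups.
\end{abstract}

\maketitle

\section{Introduction}

A geodesic metric space $X$ is \emph{$\delta$-hyperbolic} if any four of its points satisfy
\begin{equation}\label{four}
d(w,x)+d(y,z)\leq \max\{d(w,y)+d(x,z),\,d(w,z)+d(x,y)\}+2\delta .
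\end{equation}
Unless stated otherwise, $X$ is complete and separable, but not necessarily proper. Its Gromov boundary $\partial X$ and its isometry group $\Iso(X)$, with the topology of pointwise convergence, are Polish spaces. A map $F:Y\to X$ is a \emph{$(\lambda,C)$-homothety} if $|d(Fy,Fy')-\lambda d(y,y')|\leq C$ for all $y,y'$.

Let $\Gamma$ be a group acting on a standard probability space $(S,\mu)$. All actions on probability spaces are assumed to preserve the measure. A \emph{cocycle} is a Borel map $\alpha:\Gamma\times S\to \Iso(X)$ with $\alpha(gh,s)=\alpha(g,hs)\alpha(h,s)$ for all $g,h$ and almost all $s$. It is \emph{cohomologous} to the cocycles $\psi(gs)^{-1}\alpha(g,s)\psi(s)$, where $\psi:S\to\Iso(X)$ is measurable. A \emph{section} is a measurable map $x$ from $S$ to a space on which $\Iso(X)$ acts. It is \emph{invariant} if $x(gs)=\alpha(g,s)x(s)$. We call $\alpha$ \emph{bounded} if $d(\alpha(g,s)x(s),x(gs))\leq C$ for some section $x:S\to X$, some $C$, all $g$ and almost all $s$. We call $\alpha$ \emph{elementary} if it is bounded or has an invariant section with values in the subsets of $\partial X$ with one or two points.

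By a \emph{simple group} we mean one of the following.
\begin{enumerate}
\item[i)] A connected non-compact simple Lie group with finite center.
\item[ii)] A group ${\bf G}(k)$, where $k$ is a local field and ${\bf G}$ is a connected, almost $k$-simple, $k$-isotropic algebraic group.
\item[iii)] A closed non-compact group of automorphisms of a locally finite tree with all degrees at least three, acting transitively on the boundary. Such a group is said to have rank one.
\end{enumerate}
The \emph{model space} of a simple group of rank one is its symmetric space or tree. For $g\in G_1\times\dots\times G_n$ we write $g_i$ for the component in $G_i$.

Cocycles of higher rank lattices into isometry groups of negatively curved spaces were studied with bounded cohomology in \cite{MS04,MMS04}. Hamenst\"adt \cite[Theorem A]{H05} (see also \cite{H09}) treated irreducible lattices in semi-simple Lie groups $G$ of rank at least two, for \emph{mixing} actions and \emph{proper} spaces $X$. In that setting a non-elementary cocycle reduces to a compact extension of a rank one quotient of $G$. In Section 5 we remove both hypotheses.

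\bigskip
{\bf Theorem A:} {\it Let $\Gamma$ be a lattice in a product $G=G_1\times\dots\times G_n$ of simple groups. Let $\Gamma$ act ergodically on $(S,\mu)$, and let $\alpha:\Gamma\times S\to\Iso(X)$ be a non-elementary cocycle. Then there is a factor $G_i$ of rank one, with model space $Y_i$, for which the following holds.
\begin{enumerate}
\item There are $C>0$ and a measurable map $f:G_i\times S\to X$ such that
\[d(\alpha(\gamma,s)f(g,s),f(\gamma_ig,\gamma s))\leq C\]
for all $\gamma\in\Gamma$ and almost all $(g,s)$.
\item If $\Gamma$ acts ergodically on $G_i\times S$, then there are $\lambda,C>0$ and a Borel family of $(\lambda,C)$-homotheties $F_s:Y_i\to X$ such that
\begin{equation}\label{equi}
d(\alpha(\gamma,s)F_s(y),F_{\gamma s}(\gamma_iy))\leq C
\end{equation}
for all $\gamma\in\Gamma$, almost all $s$ and all $y$.
\item If in addition $X$ is proper, then $\alpha$ is cohomologous to a cocycle $\beta$ into a closed subgroup $H<\Iso(X)$ of the following form. There is a continuous homomorphism $\pi$ with compact kernel from $H$ onto the image of $G_i$ in $\Iso(Y_i)$, and $\pi(\beta(\gamma,s))$ is the image of $\gamma_i$.
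\end{enumerate}
The hypothesis in (2) holds if $n\geq 2$, the projection of $\Gamma$ to $G_i$ is dense and the action on $S$ is mixing.}
\bigskip

Up to a finite cover, the groups in \cite{H05} are products of simple groups. Example 5.4 shows that (2) and (3) fail for general ergodic actions, so that (1) is the form which rigidity takes without mixing. In \cite{H05} the elementary alternative is phrased as a reduction to a subgroup with at most two limit points. Example 6.3 shows that this is too strong in general, even for proper $X$. This is why we use invariant sections.

The reduction to one factor needs no structure theory.

\bigskip
{\bf Theorem B:} {\it Let $\Gamma$ be a lattice in a product $G_1\times\dots\times G_n$ of locally compact second countable groups. Let $\Gamma$ act ergodically on $(S,\mu)$, and let $\alpha:\Gamma\times S\to\Iso(X)$ be a non-elementary cocycle. Then part (1) of Theorem A holds for some $i$. If $\Gamma$ acts ergodically on $G_i\times S$, then there are a continuous non-elementary isometric action of $G_i$ on a hyperbolic geodesic metric space $Y$ and a Borel family of $(1,C)$-homotheties $F_s:Y\to X$ satisfying (\ref{equi}). The constants $C$ only depend on $\delta$.}
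\bigskip

For non-proper $X$, the closest earlier results concern homomorphisms, which is the case where $S$ is a point. Haettel \cite{Hae} proved that lattices in products of simple groups of higher rank have only elementary actions on hyperbolic spaces. Bader, Caprace, Furman and Sisto \cite{BCFS} allowed factors of rank one and classified the actions of irreducible lattices in semi-simple \emph{Lie} groups. They left open the extension to other local fields and to groups acting on trees (see the remark at the end of their introduction). Our theorems give this extension, and also a version for arbitrary factors.

\bigskip
{\bf Corollary C:} {\it Let $\Gamma$ be a lattice in a product of locally compact second countable groups $G_j$, with dense projection to each factor. Let $\Gamma$ act non-elementarily on an arbitrary hyperbolic geodesic metric space $X$. Then some factor $G_i$ acts continuously and isometrically on a hyperbolic geodesic metric space $Y$ which admits a $(1,C)$-homothety $Y\to X$ that is $\Gamma$-equivariant up to a bounded error. If the factors are simple, then $G_i$ has rank one and $Y$ can be taken to be its model space with a rescaled metric.}
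\bigskip

Cocycles into isometry groups of non-proper spaces were previously treated under additional assumptions. Guirardel, Horbez and L\'ecureux \cite{GHL} consider factors of higher rank and countable targets which act amenably on a boundary and have a barycenter map with finite values. Median spaces are considered in \cite{MM,CM}.

For a complete picture we also look at elementary cocycles. Call $\alpha$ \emph{parabolic} if there are an invariant section $\xi:S\to\partial X$ and a measurable choice of Busemann functions $B_s$ at $\xi(s)$ such that $B_{\gamma s}\circ\alpha(\gamma,s)-B_s$ is uniformly bounded. We prove the following in Section 6. Its first part is the cocycle version of Haettel's theorem.

\bigskip
{\bf Theorem D:} {\it
\begin{enumerate}
\item Let $\Gamma$ be a lattice in a product of simple groups of rank at least two. Every $\Iso(X)$-valued cocycle over an ergodic action of $\Gamma$ is bounded or parabolic.
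\item Let $\Gamma$ be an irreducible lattice in a connected semi-simple Lie group $G$ of rank at least two, with finite center and no compact factors. Then all elementary cocycles over mixing actions of $\Gamma$ are bounded or parabolic if and only if some simple factor of $G$ has property (T).
\end{enumerate}}
\bigskip

The proofs use neither Poisson boundaries nor bounded cohomology. After induction to $G$, we let $G$ act on the space of sections, as in \cite{Mo}. Section 2 replaces boundedness by tightness, using a theorem of Ozawa \cite{O}. Section 3 contains the main step, an analogue at infinity of Mautner's lemma: if a sequence $(g_k)$ is not tight, then the limit distribution of the sections $g_kx$ is almost preserved by each $p$ for which $g_k^{-1}pg_k$ stays bounded. In Section 4 we apply this to commuting factors and to parabolic subgroups.

\section{Tight cocycles}

In Sections 2--4, $G$ is a locally compact second countable group acting on $(S,\mu)$, and $\alpha:G\times S\to\Iso(X)$ is a cocycle. Sets, functions and sections are considered up to null sets. We fix a dense sequence $(z_j)$ in $X$ and a point $o\in X$, which we also view as a constant section. Standard facts about hyperbolic spaces can be found in \cite{BH,CCMT}.

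The group $G$ acts on functions by $g\cdot\phi=\phi\circ g^{-1}$ and on sections by $(gx)(gs)=\alpha(g,s)x(s)$. For sections $x,y:S\to X$ the distance $d(x,y)$ is a function on $S$, and $d(gx,gy)=g\cdot d(x,y)$. Thus $G$ acts measurably and isometrically on the space of these sections with the separable metric $\int\min\{1,d(x,y)\}d\mu$. Such an action is continuous, so $g\mapsto gx$ is continuous for convergence in measure.

A family of functions is \emph{tight on $E\subset S$} if $\mu(E\cap\{|\phi|>R\})\to0$ as $R\to\infty$, uniformly over its members $\phi$. A set $Q\subset G$ is tight on $E$ if the family $d(go,o)$ $(g\in Q)$ is. We omit $E$ if $E=S$. Since $\mu$ is invariant, $o$ may be replaced by any other section. Relatively compact sets are tight. We have
\[d(gho,o)\leq d(go,o)+g\cdot d(ho,o),\qquad d(g^{-1}o,o)=g^{-1}\cdot d(go,o).\]
Hence if $Q,Q'$ preserve $E$ and are tight on $E$, then $QQ'$ and $Q^{-1}$ are tight on $E$.

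Tightness on a set passes to countable unions of sets. So for each subgroup $H<G$ there is a largest $H$-invariant set on which $H$ is tight. We denote its complement by $U_H$. Then $gU_H=U_{gHg^{-1}}$, and $U_H\subset U_{H'}$ if $H<H'$.

\bigskip
{\bf Lemma 2.1:} {\it Let $H<G$ be countable. Let $\ell(h)$ $(h\in H)$ be a tight family of non-negative functions with $\ell(gh)\leq\ell(g)+g\cdot\ell(h)$. Then there is a measurable function $R:S\to[0,\infty)$ with $\ell(h)\leq R+h\cdot R$ for all $h$.}

{\it Proof:} If $\sup_h\int\ell(h)d\mu<\infty$, this is Theorem C of \cite{O}. In general choose numbers $0=R_0<R_1<\cdots$ with non-decreasing gaps such that $\mu(\ell(h)>R_k)\leq2^{-k}$ for all $h,k$. The piecewise linear function $\psi$ with $\psi(R_k)=k$ is increasing and concave, hence subadditive, and $\int\psi(\ell(h))d\mu\leq2$. Therefore $\psi(\ell(h))\leq r+h\cdot r$ for some function $r\geq0$. Take $R=\psi^{-1}(2r)$. \qed
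\bigskip

If $w$ is a midpoint of $y,z\in X$, then (\ref{four}) shows that every function $f=d(x,\cdot)$ satisfies
\begin{equation}\label{mid}
f(w)\leq\max\{f(y),f(z)\}-\tfrac12d(y,z)+2\delta .
\end{equation}
This inequality is preserved by adding constants and by taking suprema and pointwise limits. If $f$ satisfies (\ref{mid}) and is bounded from below, then
\begin{equation}\label{diam}
{\rm diam}\{f\leq\inf f+t\}\leq2t+4\delta .
\end{equation}

\bigskip
{\bf Lemma 2.2:} {\it If a subgroup $H<G$ is tight, then there is a section $x:S\to X$ with $d(hx,x)\leq C_0=4\delta+2$ for all $h\in H$.}

{\it Proof:} Let $H_0$ be a countable dense subgroup of $H$. Apply Lemma 2.1 to $\ell(h)=d(ho,o)$ $(h\in H_0)$ and put
\[f_s(y)=\sup_{h\in H_0}\bigl(d(y,(ho)(s))-R(h^{-1}s)\bigr).\]
Then $|f_s(y)-d(y,o)|\leq R(s)$. The function $f_s$ is $1$-Lipschitz and satisfies (\ref{mid}), and $f_{hs}\circ\alpha(h,s)=f_s$ for $h\in H_0$. Let $x(s)$ be the first $z_j$ with $f_s(z_j)<\inf f_s+1$. By (\ref{diam}) we have $d(hx,x)\leq C_0$ for $h\in H_0$, and by continuity for all $h\in H$. \qed

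\section{Limit measures}

Let $\iota$ be a section with values in the finite measures on $X$. We call $\iota$ \emph{almost invariant} under $H<G$ if there is a constant $C$ with the following property. For every $h\in H$ and almost every $s$, the measures $\iota_s$ and $(h\iota)_s$ are the marginals of a measure on $X\times X$ which is concentrated on $\{d\leq C\}$.

\bigskip
{\bf Lemma 3.1:} {\it A section $\iota$ which is almost invariant under $H$ vanishes on $U_H$.}

{\it Proof:} The set $E=\{\iota\neq0\}$ is $H$-invariant. For $s\in E$ let $R(s)$ be the least integer such that the ball of radius $R(s)$ about $o$ carries more than half of the mass of $\iota_s$. Two sets of more than half the mass intersect, so $d(ho,o)\leq R+h\cdot R+C$ on $E$. Thus $H$ is tight on $E$. \qed

\bigskip
{\bf Lemma 3.2:} {\it For each $H<G$ there is an $H$-invariant section $\Lambda_H$ of subsets of $\partial X$ with at most two points, empty outside $U_H$, with the following property. Every $H$-invariant section of finite measures on $\partial X$ is supported in $\Lambda_H$ over $U_H$. Moreover $g\Lambda_H=\Lambda_{gHg^{-1}}$ for $g\in G$.}

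{\it Proof:} There is a Borel map from the triples of pairwise distinct points of $\partial X$ to $X$ which is equivariant up to a bounded error. Namely, send a triple to the first $z_j$ at which its three Gromov products are smaller than a suitable constant depending on $\delta$.

Let $\beta$ be an $H$-invariant section of finite measures on $\partial X$. Restrict $\beta_s^{\otimes3}$ to the distinct triples and push it to $X$. The result is almost invariant, so by Lemma 3.1 the support of $\beta_s$ has at most two points for $s\in U_H$.

Choose such sections $\beta_k$ for which $\int_{U_H}\#{\rm supp}\,\beta_k\,d\mu$ tends to the supremum. The supremum is attained by $\beta=\sum_k2^{-k}\beta_k/(1+\beta_k(\partial X))$. Let $\Lambda_H={\rm supp}\,\beta$ on $U_H$. For any other invariant section $\beta'$, the support of $\beta+\beta'$ cannot be larger. This proves the stated property. Applying it to counting measures shows that it determines $\Lambda_H$ among invariant sections which are empty outside $U_H$. This gives the last claim. \qed

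\bigskip
{\bf Proposition 3.3:} {\it Let $P<G$ be a subgroup, and let $(g_k)\subset G$ be a sequence such that $\{g_k^{-1}pg_k\mid k\geq1\}$ is relatively compact for each $p\in P$. Then $(g_k)$ is tight on the set $E=U_P\cap\{\Lambda_P=\emptyset\}$.}

{\it Proof:} We begin with a compactification of $X$. For $y\in X$ put $h_y=d(y,\cdot)-d(y,o)$. The $1$-Lipschitz functions on $X$ vanishing at $o$ form a compact metrizable space under pointwise convergence. In the product of this space with $[0,\infty]$, let $Z$ be the closure of the set of pairs $(h_y,d(y,o))$. We identify $y$ with this pair. The action of $\Iso(X)$ extends continuously to $Z$ by
\[g(h,r)=(h\circ g^{-1}-h(g^{-1}o),\,r+h(g^{-1}o)).\]
Let $Z_\infty=\{r=\infty\}\subset Z$.

As in \cite{MT}, we define a Borel map $m:Z_\infty\to X\cup\partial X$ by minimizing $h$. If $h$ is bounded from below, then $m(h,\infty)$ is the first $z_j$ with $h(z_j)<\inf h+1$. Otherwise, note that the Gromov product satisfies $(y|z)_o\geq-h_y(z)$. By hyperbolicity and passage to the limit,
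\[(z|z')_o\geq\min\{-h(z),-h(z')\}-\delta\qquad(z,z'\in X).\]
So all sequences along which $h\to-\infty$ converge to the same point $m(h,\infty)\in\partial X$. From this and (\ref{diam}) we obtain the following.

$(*)$ Let $\zeta,\zeta'\in Z_\infty$ and $g\in\Iso(X)$. If the first components of $g\zeta$ and $\zeta'$ differ everywhere by at most $2\delta$, then either $gm(\zeta)=m(\zeta')\in\partial X$, or both points lie in $X$ and have distance at most $12\delta+2$.

Next recall the compactness of Young measures, which is the Banach--Alaoglu theorem for the dual of $L^1(S,C(W))$. If $W$ is compact metrizable and $u_k:S\to W$ are measurable, then there are a subsequence and a measurable family of probability measures $\nu_s$ on $W$ such that
\[\int\phi(s,u_k(s))\,d\mu(s)\to\iint\phi(s,w)\,d\nu_s(w)\,d\mu(s)\]
for all bounded $\phi$ which are measurable in $s$ and continuous in $w$.

Now assume that $(g_k)$ is not tight on $E$, and put $x_k=g_ko$. After passing to a subsequence, there is $\epsilon>0$ with $\mu(E\cap\{d(x_k,o)>k\})\geq\epsilon$ for all $k$, and the maps $x_k:S\to Z$ converge in the above sense to a family $\nu$. Then $\int_E\nu_s(Z_\infty)d\mu\geq\epsilon$. So the family
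\[\omega_s=m_*(\nu_s|Z_\infty)\]
of measures on $X\cup\partial X$ does not vanish on $E$.

Fix $p\in P$. Since $p$ preserves $\mu$, the sections $px_k$ converge to $p\nu$. The functions $d(px_k,x_k)=g_k\cdot d(g_k^{-1}pg_ko,o)$ form a tight family. Let $W$ be the closure of $\{(y,y',d(y,y'))\mid y,y'\in X\}$ in $Z\times Z\times[0,\infty]$. A subsequence of the maps $(x_k,px_k,d(x_k,px_k)):S\to W$ converges to a family $\theta$. The first two marginals of $\theta_s$ are $\nu_s$ and $(p\nu)_s$. By tightness, the third coordinate is finite $\theta_s$-almost everywhere.

Let $((h,r),(h',r'),t)\in W$ with $t<\infty$. This point is a limit of pairs $y_j,y_j'\in X$ at bounded distance. Hence $r=\infty$ if and only if $r'=\infty$. In that case, for fixed $z$, the sums $d(y_j,z)+d(y_j',o)$ and $d(y_j,o)+d(y_j',z)$ tend to infinity while $d(y_j,y_j')+d(o,z)$ is bounded. By (\ref{four}) the first two sums eventually differ by at most $2\delta$. Therefore $|h-h'|\leq2\delta$.

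By $(*)$, the measure $\theta_s$ thus yields a measure with marginals $\omega_s$ and $(p\omega)_s$ which is concentrated on pairs of equal points of $\partial X$ and pairs of points of $X$ at distance at most $12\delta+2$. As $p\in P$ was arbitrary, $\omega|\partial X$ is $P$-invariant and $\omega|X$ is almost invariant under $P$. By Lemmas 3.2 and 3.1, both vanish on $E$. This is a contradiction. \qed

\section{Products and simple groups}

In this section the action of $G$ on $S$ is ergodic and $\alpha$ is non-elementary. If $H$ is normal in $G$, then $U_H$ and $\Lambda_H$ are $G$-invariant. Consequently
\begin{equation}\label{normal}
\Lambda_H=\emptyset,\ \text{ and either $H$ is tight or $U_H=S$.}
\end{equation}

\bigskip
{\bf Proposition 4.1:} {\it If $G=G_1\times\dots\times G_n$, then exactly one factor is not tight.}

{\it Proof:} If all factors are tight then so is $G$, and $\alpha$ is bounded by Lemma 2.2. Suppose that $G_i$ is not tight and that $j\neq i$. Apply Proposition 3.3 to $P=G_i$, for which $E=S$ by (\ref{normal}). It shows that every sequence in $G_j$ is tight. Hence $G_j$ is tight. \qed
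\bigskip

The last step of the next proof is close in spirit to the Weyl group argument of Bader and Furman \cite{BF}, as used in \cite{GHL,BCFS}.

\bigskip
{\bf Proposition 4.2:} {\it A direct factor $G_i$ of $G$ which is simple of rank $r\geq2$ is tight.}

{\it Proof:} Let $L=G_i$ in case i), and let $L={\bf G}(k)^+$ be the subgroup generated by the unipotent radicals of the $k$-parabolic subgroups in case ii). Then $L$ is normal in $G$. Let $A$ be the intersection of $L$ with a maximal split torus. Choose $a_1,\dots,a_r\in A$ such that the $l$-th simple root has absolute value one at $a_j$ for $l\neq j$, and absolute value bigger than one for $l=j$. We use the following standard facts (see \cite[Chapters I, II]{Ma} and \cite{HM}).
\begin{enumerate}
\item[a)] $G_i=K\langle a_1\rangle\cdots\langle a_r\rangle K$ for a compact set $K$.
\item[b)] A measurable function on $S$ which is invariant under some $a_j$ is $L$-invariant.
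\item[c)] For $a=a_j$, the group $P=\{p\in L\mid\{a^{-k}pa^k\}_{k\geq0}\text{ is relatively compact}\}$ is a maximal parabolic subgroup. It contains $A$ and is a maximal proper subgroup of $L$.
\end{enumerate}
The conjugates of $P$ under the normalizer of $A$ correspond to the Weyl group orbit of a fundamental coweight. The root system is irreducible, so this orbit spans $\R^r$ and has sum zero. It therefore has at least three elements. Let $P_1,P_2,P_3$ be distinct conjugates of $P$ under the normalizer of $A$ in $L$.

Assume that $G_i$ is not tight. By a) we can choose $a=a_j$ such that $E=U_{\langle a\rangle}$ has positive measure. By b) this set is $L$-invariant, and $E\subset U_A\subset U_P$. The set $E\cap\{\Lambda_P=\emptyset\}$ is $a$-invariant. By Proposition 3.3, the sequence $(a^k)_{k\geq0}$ is tight on it, and hence so is $\langle a\rangle$. By the definition of $E$, this set is null.

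The function $\#\Lambda_P$ is $L$-invariant by b). So the three conjugate sections $\Lambda_{P_l}$ have the same non-zero cardinality at almost every point of $E$. They are $A$-invariant, and hence by Lemma 3.2 they are contained in $\Lambda_A$ over $E$. As $\#\Lambda_A\leq2$, two of them, say $\Lambda_{P_1}$ and $\Lambda_{P_2}$, coincide on a set of positive measure in $E$.

The set $E\cap\{\Lambda_{P_1}=\Lambda_{P_2}\}$ is $A$-invariant, hence $L$-invariant. On it, $\Lambda_{P_1}$ is a non-empty section which is invariant under $\langle P_1,P_2\rangle=L$. Since $E\subset U_L$, we conclude that $\Lambda_L$ is not almost everywhere empty. This contradicts (\ref{normal}). \qed
\bigskip

To construct the space $Y$ we use the injective hull $E(X)$. By Propositions 1.3, 3.7 and 3.8 of \cite{L}, for any $\delta$-hyperbolic geodesic space $X$ this is a complete $\delta$-hyperbolic space which contains $X$ and lies within distance $2\delta$ of it. The action of $\Iso(X)$ extends to $E(X)$. There is an equivariant choice of constant speed geodesics $\sigma_{xy}:[0,1]\to E(X)$ from $x$ to $y$ with
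\begin{equation}\label{conical}
d(\sigma_{xy}(t),\sigma_{x'y'}(t))\leq(1-t)d(x,x')+td(y,y').
\end{equation}
The \emph{hull} of a subset is the smallest closed set which contains it and is stable under $\sigma$. By (\ref{conical}), the hull of a separable set is separable, and $\Iso(X)$ acts continuously on the hull of $X$.

\bigskip
{\bf Proposition 4.3:} {\it Let $G=L\times N$, where $N$ is tight and acts ergodically. Then $L$ has a continuous non-elementary isometric action on a separable hyperbolic geodesic metric space $Y$, and there is a Borel family of $(1,C)$-homotheties $F_s:Y\to X$ with
\[d(\alpha(g,s)F_s(y),F_{gs}(g_Ly))\leq C\]
for all $g=(g_L,g_N)\in G$, almost all $s$ and all $y$. Here $C$ only depends on $\delta$.}

{\it Proof:} There is a Borel map from the hull of $X$ to $X$ which moves points by at most $2\delta+1$. So we may replace $X$ by its hull. Let
\[Y=\{y:S\to X\mid d(ny,y)\leq C_0\text{ for all }n\in N\}.\]
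This set of sections is $G$-invariant, and it is non-empty by Lemma 2.2. For $y,y'\in Y$ and $n\in N$ we have $|n\cdot d(y,y')-d(y,y')|\leq2C_0$. Since $N$ is ergodic, the essential supremum and infimum of $d(y,y')$ differ by at most $2C_0$. Therefore $D(y,y')=\int d(y,y')d\mu$ is finite, and
\begin{equation}\label{const}
|d(y,y')-D(y,y')|\leq2C_0\quad\text{almost everywhere.}
\end{equation}

By (\ref{const}), the $G$-invariant metric $D$ satisfies (\ref{four}) with a larger constant. It also follows from (\ref{const}) that on $Y$, convergence in measure is the same as convergence for $D$. So $Y$ is separable and the action of $G$ is continuous. By (\ref{conical}) and equivariance, the sections $s\mapsto\sigma_{y(s)y'(s)}(t)$ belong to $Y$, and they form a geodesic from $y$ to $y'$.

Choose a Borel map $q:Y\to Y$ with countable image and $D(q(y),y)\leq1$. Fix a representative of each section in this image and put $F_s(y)=q(y)(s)$. By (\ref{const}), almost every $F_s$ is a $(1,2C_0+2)$-homothety. We have $\alpha(g,s)F_s(y)=(gq(y))(gs)$ and $D(gq(y),q(g_Ly))\leq C_0+2$. For fixed $g$ only countably many pairs of sections occur here, so (\ref{const}) gives the required estimate.

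If $L$ had a bounded orbit in $Y$, then $\alpha$ would be bounded. If $L$ preserved a point or a pair of points of $\partial Y$, then its images under the boundary maps $\partial F_s$ would form an invariant section. Hence the action on $Y$ is non-elementary. \qed

\bigskip
{\bf Lemma 4.4:} {\it Let $L$ be simple of rank one with model space $Y_0$. If $L$ acts continuously, isometrically and non-elementarily on a hyperbolic geodesic metric space $Y$, then there is a Borel $(\lambda,C)$-homothety $Y_0\to Y$ with $\lambda>0$ which is equivariant up to a bounded error.}

{\it Proof:} The action on $Y_0$ is cocompact, and $L=K\langle a\rangle K$ for a compact set $K$ and an element $a$ with translation length $\tau_0>0$ on $Y_0$. In case iii) this holds because vertex stabilizers are transitive on spheres \cite[Lemma 3.1.1]{BM00}. Fix $y_0\in Y_0$ and $y_1\in Y$. For $g\in Ka^kK$ we have
\[d(gy_0,y_0)=|k|\tau_0+O(1),\qquad d(gy_1,y_1)=d(a^ky_1,y_1)+O(1).\]

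Let $\tau$ be the stable translation length of $a$ on $Y$. If $\tau=0$, these formulas show that every element of $L$ has stable translation length zero on $Y$. By Gromov's classification of actions \cite[Section 3]{CCMT}, the action is then elementary. Thus $\tau>0$. The orbit of $\langle a\rangle$ is then a quasi-geodesic, so $k\mapsto d(a^ky_1,y_1)$ $(k\geq0)$ is additive up to a bounded error and equals $k\tau+O(1)$.

With $\lambda=\tau/\tau_0$ we obtain $d(gy_1,y_1)=\lambda d(gy_0,y_0)+O(1)$ for all $g\in L$. Choose a Borel map $y\mapsto g_y$ from $Y_0$ to $L$ such that $d(g_yy_0,y)$ is bounded. Then $y\mapsto g_yy_1$ has the required properties. \qed

\section{Rigidity of cocycles}

Now let $\Gamma<G$ be a lattice, and let $\alpha$ be a cocycle over an ergodic action of $\Gamma$ on $S$. Let $\hat S$ be the quotient of $G\times S$ by the action $\gamma(g,s)=(g\gamma^{-1},\gamma s)$. Left translation defines an ergodic action of $G$ on the probability space $\hat S$. A Borel fundamental domain for $\Gamma$ determines the \emph{induced cocycle} $\hat\alpha:G\times\hat S\to\Iso(X)$ \cite[Section 4.2]{Z}. Its sections correspond to the measurable maps $x$ on $G\times S$ with
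\[x(g\gamma^{-1},\gamma s)=\alpha(\gamma,s)x(g,s),\]
and $(hx)(g,s)=x(h^{-1}g,s)$. If $G=L\times N$, then $N$ is ergodic on $\hat S$ if and only if $\Gamma$ is ergodic on $L\times S$.

\bigskip
{\bf Lemma 5.1:} {\it Let $G=L\times N$, where $L$ may be trivial. Let $V$ be a standard Borel $\Iso(X)$-space with an invariant Borel pseudo-metric $d_V$, possibly with infinite values. Assume that $\hat\alpha$ has a $V$-valued section $x$ with $d_V(nx,x)\leq C$ for all $n\in N$. Then there is a measurable map $f:L\times S\to V$ with $d_V(\alpha(\gamma,s)f(g,s),f(\gamma_Lg,\gamma s))\leq2C$ almost everywhere.}

{\it Proof:} By Fubini's theorem, almost every $n\in N$ has the property that $d_V(x(g,n,s),x(g,n',s))\leq C$ for almost all $(g,n',s)$. Fix $n$ such that all the points $n\gamma_N^{-1}$ $(\gamma\in\Gamma)$ have this property, and put $f(g,s)=x(g^{-1},n,s)$. Then $\alpha(\gamma,s)f(g,s)=x(g^{-1}\gamma_L^{-1},n\gamma_N^{-1},\gamma s)$. Comparing through a typical $n'$, this point is within distance $2C$ of $f(\gamma_Lg,\gamma s)$. \qed
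\bigskip

Take $N=G$, and let $V$ be either $X$ or the space of subsets of $\partial X$ with one or two points, with infinite distance between distinct subsets. We see that if $\hat\alpha$ is bounded or elementary, then so is $\alpha$.

The next lemma is known (compare \cite[Lemma 4.2]{H05}). We include a proof for general factors.

\bigskip
{\bf Lemma 5.2:} {\it Let $G=L\times N$ with $N$ non-compact. If $\Gamma$ projects densely to $L$ and is mixing on $S$, then $\Gamma$ is ergodic on $L\times S$.}

{\it Proof:} Poincar\'e recurrence for $N$ on $G/\Gamma$ gives a sequence $\gamma_k\to\infty$ in $\Gamma$ whose projections $l_k\in L$ tend to the identity. An invariant subset of $L\times S$ defines a bounded measurable map $\phi:L\to L^2(S)$ with $\phi(\gamma_Lg)=\gamma\cdot\phi(g)$. By density, $\int\phi(g)d\mu$ is almost everywhere equal to a constant $c$. The maps $g\mapsto\phi(l_kg)$ converge to $\phi$ locally in measure. On the other hand, $\gamma_k\cdot\phi(g)\to c$ weakly by mixing. Hence $\phi=c$. \qed

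\bigskip
{\it Proof of Theorem B:} The cocycle $\hat\alpha$ is non-elementary. Let $L=G_i$ be the factor which is not tight (Proposition 4.1). The product $N$ of the other factors is tight, and the first claim follows from Lemmas 2.2 and 5.1.

If $\Gamma$ is ergodic on $L\times S$, then Proposition 4.3 applies to $\hat\alpha$. We view the resulting maps as a family $F_{g,s}:Y\to X$ indexed by $G\times S$, with $F_{g\gamma^{-1},\gamma s}=\alpha(\gamma,s)F_{g,s}$. For each $h\in G$ and almost all $(g,s)$, the maps $F_{hg,s}\circ h_L$ and $F_{g,s}$ are $C$-close. Put $\Phi_{g,s}=F_{g,s}\circ g_L$. Then $\Phi_{g,s}$ and $\Phi_{g',s}$ are $C$-close for almost all $(g,g',s)$, and
\[\Phi_{g\gamma^{-1},\gamma s}\circ\gamma_L=\alpha(\gamma,s)\Phi_{g,s}.\]
As in Lemma 5.1, for almost every $g$ the family $s\mapsto\Phi_{g,s}$ satisfies (\ref{equi}) with constant $2C$. \qed
\bigskip

If the factors are simple, then the factor $G_i$ in this proof has rank one by Proposition 4.2. This gives part (1) of Theorem A. Part (2) follows by composing with the map from Lemma 4.4, and the last sentence of the theorem is Lemma 5.2. It remains to prove part (3).

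\bigskip
{\bf Proposition 5.3:} {\it If $X$ is proper, then the conclusion of part (2) of Theorem A, together with ergodicity on $G_i\times S$, implies the conclusion of part (3).}

{\it Proof:} Let $L$ be the image of $G_i$ in $\Iso(Y_i)$. It is closed and acts faithfully on $\partial Y_i$. Let $M$ be the space of continuous injective maps $\partial Y_i\to\partial X$ with the uniform topology. The group $\Iso(X)$ acts properly on the triples of distinct points of $\partial X$. Hence its orbits in $M$ are closed and its stabilizers are compact. In particular, $\Iso(X)\backslash M$ is countably separated.

The boundary maps $\partial F_s\in M$ satisfy $\alpha(\gamma,s)\partial F_s=\partial F_{\gamma s}\circ\gamma_i$. So the orbit of $\partial F_s\circ g$ is a $\Gamma$-invariant function of $(g,s)\in G_i\times S$. By ergodicity it is almost everywhere equal to a single orbit $O$. By Fubini's theorem there is $\phi\in O$ with $\phi g\in O$ for almost all $g$. The set of these $g$ is a subgroup, so it equals $G_i$. Therefore $O$ is $G_i$-invariant, and $\partial F_s\in O$ for almost all $s$.

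Write $\partial F_s=\psi(s)\phi$ with $\psi:S\to\Iso(X)$ measurable. The cocycle $\beta(\gamma,s)=\psi(\gamma s)^{-1}\alpha(\gamma,s)\psi(s)$ satisfies $\beta(\gamma,s)\phi=\phi\gamma_i$. Let $H=\{h\mid h\phi\in\phi L\}$, and define $\pi:H\to L$ by $h\phi=\phi\pi(h)$. This homomorphism is surjective, and its kernel is the compact stabilizer of $\phi$.

If a sequence $h_k\in H$ converges to $h\in\Iso(X)$, then the images under $\pi(h_k)$ of a triple of distinct points converge to a triple of distinct points. Thus $(\pi(h_k))$ is relatively compact, and each of its accumulation points $g$ satisfies $h\phi=\phi g$. So $H$ is closed and $\pi$ is continuous. \qed

\bigskip
{\it Proof of Corollary C:} The group $\Gamma$ is countable. So the hull in $E(X)$ of a $\Gamma$-orbit is a complete separable hyperbolic geodesic space, and the action on it is non-elementary. Apply Theorems B and A to this space, with $S$ a point. The action on $G_i$ is ergodic because the projection is dense. Finally compose with a map $E(X)\to X$ which moves points by a bounded amount. \qed

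\bigskip
{\bf Example 5.4:} Let $\Gamma$ be an irreducible lattice in $G_1\times G_2$, where $G_1=G_2=PSL(2,\R)$. Let $\Delta<G_1$ be a free lattice, acting on its Cayley tree $X$. This action induces a cocycle $\beta$ over the action of $G_1$ on $S=G_1/\Delta$, which is non-elementary by Lemma 5.1. Put $\alpha(\gamma,s)=\beta(\gamma_1,s)$. The group $\Gamma$ acts on $S$, and on sections, by left translation through a dense subgroup of $G_1$. Since translation is continuous in measure, the action on $S$ is ergodic and $\alpha$ is non-elementary. But the hyperbolic plane does not embed quasi-isometrically into a tree, and $\Iso(X)$ is totally disconnected. So the conclusions of parts (2) and (3) of Theorem A fail.

\section{Elementary cocycles}

For $\xi\in\partial X$ put $b_\xi(y,z)=\limsup_{w\to\xi}(d(y,w)-d(z,w))$. This function is Borel, invariant under $\Iso(X)$, and $1$-Lipschitz in $y$ and $z$. There is a constant $D=D(\delta)$ with $|b_\xi(x,y)+b_\xi(y,z)-b_\xi(x,z)|\leq D$. A \emph{Busemann function} at $\xi$ is a function $b_\xi(\cdot,z)-t$ with $z\in X$ and $t\in\R$.

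Let $G$ act on $(S,\mu)$. A \emph{quasi-cocycle} is a map $c$ from $G$ to the measurable functions on $S$, continuous in measure, such that
\[\partial c(g,h)=c(g)+g\cdot c(h)-c(gh)\]
is bounded in absolute value by a constant $D$. Part (2) of the next lemma is an elementary form of the splitting argument for products in \cite{BM02}.

\bigskip
{\bf Lemma 6.1:} {\it The family $c(G)$ is tight in each of the following cases.
\begin{enumerate}
\item $G$ is a product of simple groups of rank at least two.
\item $G=L\times N$ is a connected semi-simple Lie group with finite center, $L$ is simple with property (T), and both $L$ and $N$ act ergodically.
\end{enumerate}}

{\it Proof:} In case (1) it suffices to treat a single factor. It has property (TTT) by \cite[Theorem B]{D}, and hence property $(T_Q)$ by \cite[Section 3]{O}. This means that for every $\epsilon>0$ there are $\kappa>0$ and a compact set $K\subset G$ with the following property. Let $\rho$ be a Borel map from $G$ to a unitary group, and let $v$ be a unit vector. If $\sup_{g,h}\|\rho(gh)v-\rho(g)\rho(h)v\|<\kappa$ and $\sup_{g\in K}\|\rho(g)v-v\|<\kappa$, then $\|\rho(g)v-v\|<\epsilon$ for all $g$.

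For all sufficiently small $|t|$, say $|t|\leq t_0$, the hypotheses hold for $\rho(g)u=e^{itc(g)}g\cdot u$ on $L^2(S)$ and $v=1$. So $\|e^{itc(g)}-1\|_2<\epsilon$ for all $g$ and all $|t|\leq t_0$. Integrating the square over $t$ gives $\mu(|c(g)|\geq2/t_0)\leq\epsilon^2$. This proves (1).

In case (2), the actions of $L$ on $S$ and on $S\times S$ are mixing \cite{HM}. For $n\in N$ and $g\in L$ put
\[e_n(g)=n\cdot c(g)+c(n)-g\cdot c(n)-c(g).\]
Since $ng=gn$ we have $|e_n|\leq2D$. Moreover $\partial(c+e_n)=n\cdot\partial c$ on $L\times L$. Equip $L$ with a probability measure in the Haar class. The closed convex hull of the $N$-orbit of $\partial c$ in $L^2(L\times L\times S)$ contains an invariant vector, and by ergodicity this vector does not depend on $s\in S$. Take a weak$^*$ limit $e\in L^\infty(L\times S)$ of corresponding convex combinations of the $e_n$. Then $\partial(c+e)$ does not depend on $s$.

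For a function $\phi$ on $S$ write $\bar\phi(s,s')=\phi(s)-\phi(s')$. By the above, $g\mapsto\overline{(c+e)(g)}$ satisfies the cocycle identity over $S\times S$ for almost all pairs in $L\times L$. So it agrees almost everywhere with a real valued cocycle \cite[Appendix B]{Z}. By property (T) this cocycle is a coboundary \cite[Theorem 9.1.1]{Z}. Hence the functions $\overline{c(g)}$ are tight as $g$ ranges over a conull subset of $L$. They are then tight for $g\in L$, since each element is a product of two elements of this subset.

Let $m(g)$ be a median of $c(g)$. We have shown that the family $c(g)-m(g)$ $(g\in L)$ is tight. As $|e_n|\leq2D$, the family $g\cdot c(n)-c(n)$ $(g\in L,n\in N)$ is tight as well. For fixed $n$ and $g\to\infty$, the distribution of this function converges to that of $\overline{c(n)}$, by mixing. Therefore $c(g)-m(g)$ is tight for $g\in N$, and hence for $g\in G$.

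It follows that $m$ is a quasi-morphism on $G$ which is bounded on compact sets. Its homogenization is a conjugation invariant function which vanishes on a maximal compact subgroup. On a maximal split torus it is a homomorphism invariant under the Weyl group, so it vanishes there too. By the Cartan decomposition $m$ is bounded, and $c(G)$ is tight. \qed

\bigskip
{\bf Proposition 6.2:} {\it Let $\alpha$ be an elementary cocycle, either as in part (1) of Theorem D, or over a mixing action as in part (2), where some simple factor has property (T). Then $\alpha$ is bounded or parabolic.}

{\it Proof:} After passing to a finite cover, $G$ is a product of simple groups. Assume that $\alpha$ is not bounded. Then $\alpha$, and hence $\hat\alpha$, has an invariant section $\Lambda$ of subsets of $\partial X$ with one or two points. By Lemmas 2.2 and 5.1, $G$ is not tight.

Let $\tilde S$ be an ergodic component of the $G$-space $\{(s,\xi)\mid s\in\hat S,\ \xi\in\Lambda(s)\}$. It covers $\hat S$ with degree one or two, and it carries the tautological invariant section $\xi$. The formula $c(g)=b_\xi(go,o)$ defines a quasi-cocycle on $\tilde S$.

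We claim that $c(G)$ is tight. If all factors have rank at least two, this is Lemma 6.1(1). Otherwise $G=L\times N$, where $L$ is simple with property (T) and $N$ is non-compact. By Lemma 5.2, $L$ and $N$ are ergodic on $\hat S$. So each of them has at most two ergodic components in $\tilde S$, and these are preserved by the connected group $G$. Thus both are ergodic on $\tilde S$, and Lemma 6.1(2) applies.

Suppose that $\Lambda=\{\xi,\eta\}$ has two points. Choose a section $x:\hat S\to X$ for which $(\xi|\eta)_x$ is bounded by a constant depending on $\delta$. Every $gx$ satisfies the same bound. By hyperbolicity, $d(gx,x)\leq|b_\xi(gx,x)|+C$ for a constant $C$. Then $G$ is tight, which is a contradiction.

So $\Lambda=\{\xi\}$ and $\tilde S=\hat S$. Let $H<G$ be countable and dense. Lemma 2.1, applied to $|c|+D$, gives a function $R$ with $|c(h)|\leq R+h\cdot R$ for $h\in H$. The function $\phi=\sup_{h\in H}(c(h)-h\cdot R)$ is finite and satisfies $|c(g)+g\cdot\phi-\phi|\leq D$. This holds for $g\in H$ by construction, and for all $g\in G$ by continuity. Hence the Busemann functions $B=b_\xi(\cdot,o)-\phi$ satisfy $\sup_X|gB-B|\leq2D$.

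Finally apply Lemma 5.1 with $N=G$ to $V=\partial X\times X\times\R$. Here $d_V$ is the uniform distance between the associated Busemann functions if the boundary points agree, and is infinite otherwise. It follows that $\alpha$ is parabolic. \qed
\bigskip

Together with Theorem A, this proves part (1) of Theorem D and one implication in part (2). The other implication follows from the first half of the next example, which adapts a construction of Jones and Schmidt \cite{JS}.

\bigskip
{\bf Example 6.3:} Let $\Gamma<G$ be as in part (2) of Theorem D, and assume that no simple factor has property (T). Then $\Gamma$ has the Haagerup property. By \cite[Chapter 2]{CCJJV} there are a mixing $\Gamma$-space $(S_0,\mu_0)$ and sets $A_k\subset S_0$ of measure $1/2$ with $\mu_0(\gamma A_k\triangle A_k)\to0$ for each $\gamma$. Passing to a subsequence, we may assume that these measures are summable for each $\gamma$.

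The diagonal action on $S=S_0^{\mathbb N}$ is mixing. The functions $\epsilon_k(s)=1_{A_k}(s_k)$ are independent. By the Borel--Cantelli lemma, for almost every $s$ and every $\gamma$ we have $\epsilon_k(\gamma s)=\epsilon_k(s)$ for all large $k$. So
\[c(\gamma,s)=\sum_k\bigl(\epsilon_k(\gamma s)-\epsilon_k(s)\bigr)\]
is an elementary cocycle into the translations of $X=\R$. The summands are independent. As $\gamma\to\infty$, each of them takes the values $1$ and $-1$ with probabilities tending to $1/4$. Hence $c$ is not tight, and so it is neither bounded nor parabolic.

The same action shows that an elementary cocycle need not reduce to a subgroup with at most two limit points. Take a wedge of two circles of length one. Attach a segment to each circle at distance $1/3$ from the common point, using different lengths for the two segments. The universal cover $X$ is a proper tree, and $\Iso(X)$ is the free group $F$ on two generators $t_0,t_1$. Put $w_k(s)=t_{\epsilon_1(s)}\cdots t_{\epsilon_k(s)}$. The element
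\[\alpha(\gamma,s)=w_k(\gamma s)w_k(s)^{-1}\]
is independent of $k$ for large $k$ and defines a cocycle. The section $\xi(s)=\lim_kw_k(s)\in\partial X$ is invariant, and its distribution has no atoms.

A subgroup of $F$ with at most two limit points is cyclic. If $\alpha$ were cohomologous to a cocycle into such a subgroup, then it would have two distinct invariant sections $\eta,\eta':S\to\partial X$ with countably many values. The center of the tripod spanned by $\xi,\eta,\eta'$ would be an invariant section $v$ with values in the set of vertices of valence four, which we identify with $F$. Then $v^{-1}\xi$ would be constant by ergodicity. So $\xi$ would take only countably many values, which is impossible.

\end{document}
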